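\documentclass[11pt,leqno]{amsart}

\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Optimal Strichartz estimates for radial phases]{Optimal Strichartz estimates for radial phases with finitely many inflections: an application to affine restriction and water wave models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Strichartz estimates, weighted by the Hessian determinant, for every $\mathcal C^2$ radial phase with finitely many inflections in dimension $n\geq2$. The constant depends on the phase only through the number of inflections. The weight is pointwise optimal, and the estimates hold in this generality if and only if $r<2(n+1)/(n-1)$. In particular, the endpoint Stein--Tomas inequality with affine surface measure holds uniformly for convex hypersurfaces of revolution. For capillary-gravity waves and abcd-Boussinesq systems we obtain bounds that are uniform in all the physical parameters.
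\end{abstract}

\maketitle

\section{Introduction}

This paper is about the equations
\begin{equation}\label{eq}
\partial_t u=\pm\frac{i}{\delta}\,g(\delta|D|)u,\qquad t\in\R,\quad x\in\R^n,
\end{equation}
with $\delta>0$ and, unless otherwise stated, $n\geq 2$. We make two assumptions on the phase.

\medskip
(H0) $g$ is real valued and of class $\mathcal C^2$ on $(0,\infty)$.

\smallskip
(H1) $(0,\infty)$ is a union of at most $N$ intervals on each of which $g$ is convex or concave.
\medskip

\noindent We write $U_\delta(t)=e^{\pm i\frac t\delta g(\delta|D|)}$ for the propagator and
\[
W_\delta(\xi)=\delta^n\,|g''(\delta|\xi|)|\left(\frac{|g'(\delta|\xi|)|}{\delta|\xi|}\right)^{n-1}
\]
for the absolute value of the Hessian determinant of $\xi\mapsto\delta^{-1}g(\delta|\xi|)$.

Strichartz estimates for \eqref{eq} are usually deduced from $L^1\to L^\infty$ bounds, as in \cite{GPW08,COX11}. Our starting point is the work of Melinand \cite{Mel23}, who carries this out for $n=1,2$ and asks for minimal assumptions on $g$, for weakly dispersive phases, and for uniformity in $\delta$. He assumes that $g'$ and $g''$ are bounded below by powers at low and high frequencies, and that $g$ is of finite type in between. The admissible exponents deteriorate at the zeros of $g'$ and $g''$, and the constants depend on $g$.

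We show that no quantitative assumption is needed. Under (H0) and (H1) alone,
\begin{equation}\label{intro}
\big\|W_\delta(D)^{\frac1{nq}}U_\delta(t)f\big\|_{L^q_tL^r_x}\leq C(n,r)\sqrt N\,\|f\|_{L^2},\qquad \frac2q+\frac nr=\frac n2,\quad 2<r<\frac{2(n+1)}{n-1}
\end{equation}
(Theorem \ref{main}). Both $g'$ and $g''$ may vanish to any order, and $|g''|$ may oscillate arbitrarily. The result is optimal in two ways (Theorem \ref{sharp}). For each given $g$ the weight is, up to a constant, the largest possible one. The range of $r$ cannot be enlarged, even among smooth increasing convex phases. Larger values of $r$, which are covered in \cite{Mel23}, therefore require additional hypotheses. We give one for $n=2$ in Proposition \ref{tame}.

The Hessian weight appears in the work of Kenig, Ponce and Vega \cite{KPV91}, for a class of phases on the line and for elliptic polynomials. When $q=r$, \eqref{intro} is the Stein--Tomas inequality with affine surface measure for the graph of $g(|\xi|)$. For plane curves, Sj\"olin \cite{Sjo74} proved this inequality assuming only convexity. Some control of oscillation such as (H1) is necessary \cite{Sjo74,CZ02,Li22}. For $n=2$, the inequality was proved for surfaces of revolution under further conditions on the derivatives of $g$ in \cite{AS06,CKZ07,Sha09}. Still for $n=2$, Oberlin \cite{Obe04,Obe12} obtained a uniform weak type version under multiplicity assumptions, and Li \cite{Li22} treated all smooth compact surfaces with an $\eps$ loss. In all dimensions, Stovall \cite{Sto17} treated even polynomials $g$ with nonnegative coefficients, and for those she goes beyond the Stein--Tomas exponent. To our knowledge the strong endpoint inequality for all convex $g$ (Corollary \ref{restriction}) is new for every $n\geq2$.

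The weighted $L^1\to L^\infty$ bound is false in our setting (Remark \ref{nodecay}), so the proof takes another route. Its basic tool is a bilinear $L^2$ estimate for a spherical wave multiplied by a \emph{slower} solution (Lemma \ref{bilinear}), in the spirit of the $L^4$ method used in \cite{Sjo74}. That estimate loses a logarithm when the two speeds are close. We remove the loss by sorting sets according to the time they spend above each point of space (Lemma \ref{sets}). This handles distant regions of space. Nearby regions are handled by induction on scales (Lemmas \ref{cylinder} and \ref{local}), and this is where the upper bound on $r$ is needed. The summations rely on atomic decompositions as in Keel and Tao \cite{KT98}, and on the decay of bilinear interactions as in \cite{Sto17}.

Dimension one is different, and we do not settle it. There the estimate holds for $r\leq6$ by Sj\"olin's theorem and interpolation. We show that it fails for $r>10$, and we leave $6<r\leq10$ open.

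In Section \ref{examples} we apply \eqref{intro} to Fourier restriction and to the two main models of \cite{Mel23}: the linearized water wave equations, here with surface tension, and the linearized abcd-Boussinesq systems.

\subsection*{Notations}
\begin{itemize}
\item For $r\geq2$ we set $\kappa=\frac12-\frac1r$. The pair $(q,r)$ is \emph{admissible} if $q\geq2$ and $\frac1q=\frac{n\kappa}2$. The condition $r<\frac{2(n+1)}{n-1}$ reads $\kappa<\frac1{n+1}$.
\item $w(D)$ is the Fourier multiplier with symbol $w$. Weighted estimates are stated for $\widehat f$ compactly supported in $\R^n\setminus\{0\}$ and extend by density.
\item $|A|$ is the Lebesgue measure of $A$, and $\one_A$ is its indicator function.
\item Constants implicit in $\lesssim$ depend only on $n$ and on the exponents, unless otherwise stated.
\end{itemize}

\section{Strichartz estimates}

\subsection{Statement of the estimates}

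\begin{theorem}\label{main}
Let $n\geq2$ and let $(q,r)$ be admissible with $2<r<\frac{2(n+1)}{n-1}$. There exists $C=C(n,r)$ such that, for any $g$ satisfying {\rm (H0)} and {\rm (H1)}, any $\delta>0$ and any $f\in L^2(\R^n)$,
\begin{equation}\label{mainest}
\big\|W_\delta(D)^{\frac\kappa2}U_\delta(t)f\big\|_{L^q_tL^r_x}\leq C\sqrt N\,\|f\|_{L^2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{sharp}
Let $n\geq1$ and let $(q,r)$ be admissible with $r>2$.
\begin{enumerate}
\item Assume {\rm (H0)}, and let $w$ be locally bounded on $\R^n\setminus\{0\}$. If $\|w(D)U_\delta(t)f\|_{L^q_tL^r_x}\leq M\|f\|_{L^2}$ for all $f$, then $|w|\lesssim MW_\delta^{\kappa/2}$ almost everywhere.
\item If $n\geq2$ and $r\geq\frac{2(n+1)}{n-1}$, there is no $C$ such that \eqref{mainest} holds for all smooth increasing convex $g$.
\item If $n=1$ and $r>10$, there is no $C$ such that \eqref{mainest} holds for all smooth convex $g$.
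\end{enumerate}
\end{theorem}

\begin{remark}
In the range of Theorem \ref{main}, the norm of $w(D)U_\delta(t):L^2\to L^q_tL^r_x$ is therefore comparable to $\|wW_\delta^{-\kappa/2}\|_{L^\infty}$ for every symbol $w$, with constants that depend only on $n,r,N$. Moreover, if $(\tilde q,\tilde r)$ is a second pair in this range, then $\tilde q'<2<q$. Duality and the Christ--Kiselev lemma \cite{CK01} then give the retarded estimate
\[
\Big\|\int_{s<t}W_\delta(D)^{\frac{\kappa+\tilde\kappa}2}U_\delta(t-s)F(s)\,ds\Big\|_{L^q_tL^r_x}\lesssim N\|F\|_{L^{\tilde q'}_tL^{\tilde r'}_x}.
\]
\end{remark}

\begin{remark}\label{nodecay}
The kernel of $W_1(D)^{1/2}U_1(t)$ need not decay like $|t|^{-n/2}$. Take $g(y)=(y-1)^2$ and localize smoothly near $|\xi|=1$. At $x=0$ the kernel is an integral $\int e^{\pm its^2}|s|^{\frac{n-1}2}\psi(s)\,ds$ with $\psi(0)\neq0$, which has size $|t|^{-\frac{n+1}4}$. See \cite{CZ02} for more on the gap between decay and restriction.
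\end{remark}

\begin{proposition}\label{tame}
Let $n=2$. Assume {\rm (H0)}, that $(0,\infty)$ is a union of finitely many intervals on which $g''$ is monotone, and that $y|g''(y)|\leq\Lambda|g'(y)|$ for all $y>0$. Then \eqref{mainest} holds for all admissible pairs with $2<r<\infty$, with a constant that also depends on $\Lambda$ and on the number of intervals.
\end{proposition}

\subsection{Tools and framework}

We first study a piece of the propagator on which $|\xi|$ and $g'$ have size one and $|g''|$ is bounded below. We parametrize it by the time frequency, so the function $\rho$ below plays the role of $g^{-1}$.

A \emph{profile} is a triple $(\rho,\Sigma,\lambda)$ with the following properties:
\begin{itemize}
\item $\rho\in\mathcal C^1(\R)$, and $\sigma=\rho'$ is Lipschitz and monotone with values in $[\frac12,1]$;
\item $\lambda>0$, and $\Sigma\subset\R$ is a measurable set on which $1\leq\rho\leq2$ and $|\sigma'|\geq\lambda$ a.e.
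\end{itemize}
For every interval $J$ we then have
\begin{equation}\label{measure}
|\{\tau\in\Sigma:\sigma(\tau)\in J\}|\leq\lambda^{-1}|J|,\qquad |\Sigma|\leq\min(2,\lambda^{-1}).
\end{equation}
Fix a smooth function $\chi:\Sp\to[0,1]$, supported in $\{\omega_1\geq\frac12\}$ and equal to $1$ on $\{\omega_1\geq\frac34\}$. For $h\in L^2(\Sigma\times\Sp)$ set
\[
\E h(t,x)=\int_\Sigma\int_{\Sp}e^{i(t\tau+\rho(\tau)x\cdot\omega)}\chi(\omega)h(\tau,\omega)\,d\omega\,d\tau,\qquad B(F,G)=\langle\E^*F,\E^*G\rangle .
\]
The functions $F,G$ are always bounded with bounded support in $\R^{1+n}$.

We use two systems of coordinates $(z_0,z')\in\R\times\R^n$: the \emph{time frame} $z_0=t$, $z'=x$, and the \emph{space frame} $z_0=x_1$, $z'=(t,x_2,\dots,x_n)$. In either frame, and for $\beta,\kappa\in[0,\frac12]$, we put
\[
\|F\|_{\beta,\kappa}=\|F\|_{L^{a}_{z_0}L^{b}_{z'}},\qquad \frac1a=1-\beta,\quad\frac1b=\frac12+\kappa .
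\]
Thus $\|\cdot\|_{n\kappa/2,\kappa}$ is dual to the admissible norm $L^q_{z_0}L^r_{z'}$. The heart of the paper is the following statement.

\begin{proposition}\label{model}
Let $0\leq\kappa<\frac1{n+1}$. In both frames, and uniformly over all profiles,
\begin{equation}\label{Sk}
\|\E^*F\|_{L^2}\lesssim\lambda^{-\frac\kappa2}\|F\|_{\frac{n\kappa}2,\kappa}.\tag{$S_\kappa$}
\end{equation}
\end{proposition}

We collect four standard facts.

\smallskip
\noindent\emph{Energy.} The maps $(\tau,\omega)\mapsto\rho(\tau)\omega$ and $(\tau,\omega)\mapsto(\tau,\rho(\tau)\omega_2,\dots,\rho(\tau)\omega_n)$ are injective on $\Sigma\times\operatorname{supp}\chi$, with Jacobians of size one. Plancherel's identity gives $\|\E h\|_{L^\infty_{z_0}L^2_{z'}}\lesssim\|h\|_{L^2}$ in both frames, which is $(S_0)$. Integrating in $x_1$, we get for any cube $Q\subset\R^n$ of side $R$
\begin{equation}\label{kato}
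\|\E h\|_{L^2(\R\times Q)}\lesssim R^{\frac12}\|h\|_{L^2}.
\end{equation}

\smallskip
\noindent\emph{Stationary phase} \cite[Theorem 1.2.1]{Sog93}. For $x\neq0$,
\begin{equation}\label{bessel}
\Gamma(x):=\int_{\Sp}e^{ix\cdot\omega}\chi(\omega)^2d\omega=\sum_\pm e^{\pm i|x|}a_\pm(x),\qquad|\partial^\alpha a_\pm(x)|\lesssim_\alpha(1+|x|)^{\frac{1-n}2}|x|^{-|\alpha|}.
\end{equation}
The same holds with $1$ in place of $\chi$.

\smallskip
\noindent\emph{Whitney decomposition.} Let $Q,Q'\subset\R^n$ be dyadic cubes of the same side $R$. We write $Q\approx Q'$ if their closures meet. We write $Q\sim Q'$ if their closures do not meet but those of their parents do, in which case $R\leq|x-y|\leq4\sqrt nR$ on $Q\times Q'$. Let $F_Q=\one_{\R\times Q}F$. For any $R_*\in2^{\Z}$,
\begin{equation}\label{whitney}
B(F,G)=\sum_{\substack{Q\approx Q'\\ \text{side }R_*}}B(F_Q,G_{Q'})+\sum_{R\geq R_*}\ \sum_{\substack{Q\sim Q'\\ \text{side }R}}B(F_Q,G_{Q'}).
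\end{equation}
Each cube has $O(1)$ partners. Since both exponents in $\|\cdot\|_{\beta,\kappa}$ are at most $2$, Minkowski's inequality gives
\begin{equation}\label{cubes}
\sum_{Q\text{ of side }R}\|F_Q\|_{\beta,\kappa}^2\leq\|F\|_{\beta,\kappa}^2 .
\end{equation}

\smallskip
\noindent\emph{Atoms} \cite[Lemma 5.1]{KT98}. If $1\leq p<\infty$, any $\phi\in L^p$ is a sum $\sum_{k\in\Z}\phi_k$, where $|\phi_k|\leq c_k2^{-k/p}$, the supports of the $\phi_k$ are disjoint and have measure $O(2^k)$, and $\|c\|_{\ell^p}\lesssim\|\phi\|_{L^p}$. One cuts $\phi$ at the values taken by its decreasing rearrangement at the points $2^k$.

\subsection{Estimates for separated cubes}

We begin with the bilinear estimate. The order $\sigma(\tau')>\sigma(\tau)$ matters: it says that the spherical wave is the faster of the two.

\begin{lemma}\label{bilinear}
Let $\nu,R>0$. Let $c(\tau,\tau',\omega)$ be square integrable and vanish unless $\tau,\tau'\in\Sigma$ and $\sigma(\tau')-\sigma(\tau)\geq\nu$. Set
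\[
V(t,x)=\iiint e^{it(\tau+\tau')}\,\Gamma(\rho(\tau)x)\,e^{i\rho(\tau')x\cdot\omega}\,c(\tau,\tau',\omega)\,d\omega\,d\tau\,d\tau'.
\]
Then
\[
\int_\R\int_{R\leq|x|\leq4\sqrt nR}|V|^2\,dx\,dt\lesssim R^{1-n}\iiint\frac{|c(\tau,\tau',\omega)|^2}{\sigma(\tau')-\sigma(\tau)}\,d\omega\,d\tau\,d\tau'.
\]
\end{lemma}

\begin{proof}
In \eqref{bessel} write $a_\pm(\rho x)=a_\pm(x)+\int_1^2\one_{\{s<\rho\}}\,x\cdot\nabla a_\pm(sx)\,ds$. The factors that depend on $x$ are $O(R^{\frac{1-n}2})$, and $\one_{\{s<\rho(\tau)\}}$ can be absorbed in $c$. By Minkowski's inequality we may thus replace $\Gamma(\rho(\tau)x)$ by $e^{\pm i\rho(\tau)|x|}$ and drop the factor $R^{1-n}$.

We use Plancherel's identity in $t$ and fix $\tau_0=\tau+\tau'$. Put $c_0(\tau',\omega)=c(\tau_0-\tau',\tau',\omega)$ and $\phi(\tau')=\rho(\tau')+\rho(\tau_0-\tau')$, so that $\phi'(\tau')=\sigma(\tau')-\sigma(\tau)$. Let $\psi\in\mathcal C_c^\infty(0,\infty)$ be nonnegative and equal to $1$ on $[1,4\sqrt n]$. It remains to show that
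\begin{equation}\label{trace}
\int\psi\Big(\frac{|x|}R\Big)\Big|\iint e^{\pm i\rho(\tau_0-\tau')|x|+i\rho(\tau')x\cdot\omega}c_0\,d\omega\,d\tau'\Big|^2dx\lesssim\iint\frac{|c_0|^2}{\phi'(\tau')}\,d\omega\,d\tau'.
\end{equation}
Since $\phi'$ is monotone, $\{\phi'>0\}$ is an interval, and $c_0$ vanishes for $\tau'$ outside it. Expanding the square gives, for two points $(\tau'_1,\omega_1)$ and $(\tau'_2,\omega_2)$ in the support of $c_0$, the kernel
\[
\mathcal K=\int\psi\Big(\frac{|x|}R\Big)e^{i(s|x|+\zeta\cdot x)}dx,\qquad
\begin{aligned}
\zeta&=\rho(\tau_1')\omega_1-\rho(\tau'_2)\omega_2,\\
s&=\pm\big(\rho(\tau_0-\tau_1')-\rho(\tau_0-\tau'_2)\big).
\end{aligned}
\]
Let $d=|\rho(\tau'_1)-\rho(\tau'_2)|$ and $\phi_i=\phi(\tau_i')$. Both $\rho$ and $\phi$ increase between $\tau'_1$ and $\tau'_2$, so $d-|s|=|\phi_1-\phi_2|$. Also $|\zeta|\geq d$. Polar coordinates, \eqref{bessel} and integrations by parts in $|x|$ yield
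\begin{align*}
|\mathcal K|&\lesssim R^n(1+R|\zeta|)^{\frac{1-n}2}\big(1+R(|\zeta|-|s|)\big)^{-n-2}\\
&\leq R^n(1+Rd)^{\frac{1-n}2}\big(1+R(|\zeta|-d)\big)^{-n}\big(1+R|\phi_1-\phi_2|\big)^{-2}.
\end{align*}
With $\alpha=|\omega_1-\omega_2|$ we have $|\zeta|^2-d^2\geq\alpha^2$ and $|\zeta|\leq d+2\alpha$. Hence $|\zeta|-d\geq\frac14\min(\alpha^2/d,\alpha)$, and
\[
\int_{\Sp}\big(1+R(|\zeta|-d)\big)^{-n}d\omega_2\lesssim(d/R)^{\frac{n-1}2}+R^{1-n}\lesssim R^{1-n}(1+Rd)^{\frac{n-1}2}.
\]
So $\int|\mathcal K|\,d\omega_2\lesssim R(1+R|\phi_1-\phi_2|)^{-2}$, and likewise for the integral in $\omega_1$. By Schur's test on the sphere, the left side of \eqref{trace} is at most a constant times
\[
\iint R(1+R|\phi_1-\phi_2|)^{-2}\,\|c_0(\tau'_1)\|_{L^2(\Sp)}\|c_0(\tau'_2)\|_{L^2(\Sp)}\,d\tau'_1\,d\tau'_2 .
\]
Taking $\phi_1,\phi_2$ as new variables and using Young's inequality, we get \eqref{trace}.
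\end{proof}

For a bounded measurable set $A\subset\R^{1+n}$ let $\cN(A)=\sup\{\|\E^*F\|_{L^2}:|F|\leq\one_A\}$.

\begin{lemma}\label{sets}
Let $Q\sim Q'$ have side $R$, let $A\subset\R\times Q$ and $A'\subset\R\times Q'$, and let $\frac15\leq\vartheta<\frac14$. If $|F|\leq\one_A$ and $|G|\leq\one_{A'}$, then
\[
|B(F,G)|\lesssim R\,(|A||A'|)^{\frac12}\,\Theta^\vartheta,\qquad\text{where }\ \Theta=\frac{(|A||A'|)^{\frac12}\cN(A)\cN(A')}{R^{n+3}\lambda}.
\]
\end{lemma}

\begin{proof}
Let $\ell_A(y)=|\{t:(t,y)\in A\}|$.

\medskip
\noindent$\bullet$ Step 1: assume that the nonzero values of $\ell_A$ lie in $[\ell,2\ell)$ and those of $\ell_{A'}$ in $[\ell',2\ell')$.
\medskip

Put $h=\E^*F$ and $u=\E h$. For a parameter $\nu>0$ let $\Sigma_j=\{\tau\in\Sigma:j\nu\leq\sigma(\tau)<(j+1)\nu\}$ and $u_j=\E(\one_{\Sigma_j}h)$. Expanding $u^2$ gives
\begin{equation}\label{split}
|u|^2\leq3\sum_j|u_j|^2+2|\Pi|,\qquad\Pi=\sum_{j\geq i+2}u_iu_j .
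\end{equation}
For fixed $x$, the functions $u_j(\cdot,x)$ have disjoint spectra $\Sigma_j$, each of measure at most $\nu/\lambda$ by \eqref{measure}. Therefore $\sum_j|u_j(t,x)|^2\leq\frac\nu\lambda\|u(\cdot,x)\|_{L^2_t}^2$. We integrate over $A'$ and use \eqref{kato} and its dual:
\begin{equation}\label{narrow}
\int_{A'}\sum_j|u_j|^2\leq\frac{2\ell'\nu}\lambda\|u\|_{L^2(\R\times Q')}^2\lesssim\frac{\ell'\nu}\lambda R^2|A|.
\end{equation}

To estimate $\Pi$, let $\tilde F(\tau,y)=\int e^{-it\tau}F(t,y)\,dt$ and write the first factor as
\[
u_i(t,x)=\int_Q\int_{\Sigma_i}e^{it\tau}\,\Gamma(\rho(\tau)(x-y))\,\tilde F(\tau,y)\,d\tau\,dy .
\]
Then $\Pi(t,x)=\int_QV_y(t,x-y)\,dy$, where $V_y$ is the function of Lemma \ref{bilinear} associated with
\[
c=\sum_{j\geq i+2}\one_{\Sigma_i}(\tau)\one_{\Sigma_j}(\tau')\,\tilde F(\tau,y)\,e^{i\rho(\tau')y\cdot\omega}\chi(\omega)h(\tau',\omega).
\]
We have $|\tilde F(\tau,y)|\leq\ell_A(y)$ and $\int|\tilde F(\tau,y)|^2d\tau\lesssim\ell_A(y)$. Fix $\tau'$ and split dyadically in $\sigma(\tau')-\sigma(\tau)$. By \eqref{measure}, for any $\gamma\in(0,\frac12]$,
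\[
\int_{\substack{\tau\in\Sigma\\ \sigma(\tau')-\sigma(\tau)\geq\nu}}\frac{|\tilde F(\tau,y)|^2\,d\tau}{\sigma(\tau')-\sigma(\tau)}
\lesssim\sum_{k\geq0}\min\Big(\frac{\ell_A(y)^2}\lambda,\frac{\ell_A(y)}{2^k\nu}\Big)
\lesssim_\gamma\frac{\ell_A(y)^2}\lambda\Big(\frac\lambda{\nu\ell}\Big)^{2\gamma}.
\]
Since $\int\ell_A(y)\,dy=|A|$, Lemma \ref{bilinear} and Minkowski's inequality give
\begin{equation}\label{broad}
\|\Pi\|_{L^2(\R\times Q')}\lesssim R^{\frac{1-n}2}\lambda^{-\frac12}\Big(\frac\lambda{\nu\ell}\Big)^\gamma|A|\,\cN(A).
\end{equation}

Let $Z=|B(F,G)|R^{-1}(|A||A'|)^{-1/2}$, which we may assume is positive. We have $|B(F,G)|^2\leq|A'|\int_{A'}|u|^2$, so \eqref{split}, \eqref{narrow} and \eqref{broad} imply
\[
Z^2\lesssim\frac{\ell'\nu}\lambda+\Big(\frac\lambda{\nu\ell}\Big)^\gamma\frac{|A'|^{\frac12}\cN(A)}{(R^{n+3}\lambda)^{\frac12}} .
\]
Choose $\nu$ to be a small multiple of $\lambda Z^2/\ell'$. The first term is absorbed, and
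\[
Z^{2+2\gamma}\lesssim\Big(\frac{\ell'}\ell\Big)^\gamma\frac{|A'|^{\frac12}\cN(A)}{(R^{n+3}\lambda)^{\frac12}} .
\]
The same inequality holds with the two sets exchanged and with any $\gamma'\in(0,\frac12]$ in place of $\gamma$. Write $\vartheta=1/(4+6\eps)$. We multiply the two inequalities, taking $(\gamma,\gamma')=(2\eps,\eps)$ if $\ell'\leq\ell$ and $(\gamma,\gamma')=(\eps,2\eps)$ otherwise. This gives
\begin{equation}\label{classes}
Z\lesssim\min(\ell/\ell',\ell'/\ell)^{\eps\vartheta}\,\Theta^\vartheta .
\end{equation}

\medskip
\noindent$\bullet$ Step 2: the general case.
\medskip

Let $A_i=\{(t,y)\in A:2^i\leq\ell_A(y)<2^{i+1}\}$, and define $A'_{i'}$ in the same way. These sets partition $A$ and $A'$ up to null sets, and Step 1 applies to each pair of them. As $\Theta$ increases with the sets, \eqref{classes} yields
\[
|B(F,G)|\lesssim R\,\Theta^\vartheta\sum_{i,i'}2^{-\eps\vartheta|i-i'|}|A_i|^{\frac12}|A'_{i'}|^{\frac12}\lesssim R\,\Theta^\vartheta(|A||A'|)^{\frac12}.\qedhere
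\]
\end{proof}

We now convert Lemma \ref{sets} into a mixed norm estimate that decays as $R\to\infty$.

\begin{lemma}\label{far}
Fix a frame, and assume that $(S_{\kappa_0})$ holds for some $\kappa_0\in[0,\frac1{n+1})$. Let $0<\kappa<\frac{1+\kappa_0}4$. There exists $\beta_1\in(0,\frac12)$ with $2\beta_1<n\kappa$ such that, for all $Q\sim Q'$ of side $R$,
\[
|B(F_Q,G_{Q'})|\lesssim R^{2\beta_1-n\kappa}\lambda^{-\kappa}\|F_Q\|_{\beta_1,\kappa}\|G_{Q'}\|_{\beta_1,\kappa}.
\]
\end{lemma}

\begin{proof}
Say that a set has type $(T,m)$ if its slices $\{z_0=\text{const}\}$ have measure at most $m$ and are empty for $z_0$ outside a set of measure $T$. Let $\mathcal P$ be the set of pairs $(\beta,\mu)$ such that
\begin{equation}\label{restricted}
|B(F,G)|\lesssim R^{2\beta-n\mu}\lambda^{-\mu}(TT')^{1-\beta}(mm')^{\frac12+\mu}
\end{equation}
whenever $|F|\leq\one_A$ and $|G|\leq\one_{A'}$, with $A\subset\R\times Q$ of type $(T,m)$ and $A'\subset\R\times Q'$ of type $(T',m')$. The set $\mathcal P$ is convex. It contains $(0,0)$ by $(S_0)$ and $(\frac12,0)$ by \eqref{kato}. By $(S_{\kappa_0})$,
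\[
\cN(A)\lesssim\lambda^{-\frac{\kappa_0}2}\,T^{1-\frac{n\kappa_0}2}m^{\frac12+\kappa_0}.
\]
Inserting this and $|A|\leq Tm$ in Lemma \ref{sets}, we find that $\mathcal P$ contains the points
\[
(\beta,\mu)=\Big(\frac{1-3\vartheta+n\kappa_0\vartheta}2,\ \vartheta(1+\kappa_0)\Big),\qquad\frac15\leq\vartheta<\frac14,
\]
at which $2\beta-n\mu=1-(n+3)\vartheta$. So $\mathcal P$ contains the open triangle with vertices $(0,0)$, $(\frac12,0)$ and $(\frac{1+n\kappa_0}8,\frac{1+\kappa_0}4)$. At the last vertex $2\beta-n\mu=\frac{1-n}4<0$. Hence $\mathcal P$ has an interior point $(\beta_1,\kappa)$ with $2\beta_1<n\kappa$.

Decompose $F_Q(z_0,\cdot)$ into atoms for each $z_0$, with coefficients $c_k(z_0)$, and then decompose each function $c_k$ into atoms. We get $F_Q=\sum_{j,k}F_{jk}$, where
\[
|F_{jk}|\leq c_{jk}\,2^{-j(1-\beta_1)}2^{-k(\frac12+\kappa)}
\]
and $F_{jk}$ is supported in a set of type $(O(2^j),O(2^k))$. With $a=1/(1-\beta_1)\leq2$, Minkowski's inequality gives
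\[
\sum_{j,k}c_{jk}^2\lesssim\sum_k\|c_k\|_{L^a}^2\leq\Big\|\Big(\sum_kc_k^2\Big)^{\frac12}\Big\|_{L^a}^2\lesssim\|F_Q\|_{\beta_1,\kappa}^2 .
\]
Decompose $G_{Q'}$ in the same way, with coefficients $c'_{jk}$. For $\eta>0$ small, we apply \eqref{restricted} at the best of the four points $(\beta_1\pm\eta,\kappa\pm\eta)$:
\[
|B(F_{jk},G_{j'k'})|\lesssim R^{2\beta_1-n\kappa}\lambda^{-\kappa}\,c_{jk}c'_{j'k'}\,2^{-\eta|j+j'-j_0|-\eta|k+k'-k_0|},
\]
where $2^{j_0}=R^2$ and $2^{k_0}=R^n\lambda$. Young's inequality on $\Z^2$ concludes the proof.
\end{proof}

\subsection{Estimates on a cylinder}

In this subsection we fix a frame and two exponents with
\begin{equation}\label{range}
\kappa>0,\qquad\frac{n\kappa}2<\beta<\frac{1-\kappa}2 .
\end{equation}
Such a $\beta$ exists exactly when $\kappa<\frac1{n+1}$. Let $S(R)$ be the smallest constant such that
\begin{equation}\label{defS}
\|\E^*F\|_{L^2}\leq S(R)\,R^{\beta-\frac{n\kappa}2}\lambda^{-\frac\kappa2}\|F\|_{\beta,\kappa}
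\end{equation}
for all profiles, all cubes $Q$ of side $R$, and all $F$ supported in $\R\times Q$ \emph{with $z_0$ confined to an interval of length $R$}. The energy estimate and the bound $\|\E h\|_{L^\infty}\lesssim|\Sigma|^{1/2}\|h\|_{L^2}$ give
\[
\|\E h\|_{L^\infty_{z_0}L^r_{z'}}\lesssim|\Sigma|^\kappa\|h\|_{L^2}\lesssim\lambda^{-\frac\kappa2}\|h\|_{L^2}.
\]
By H\"older's inequality in $z_0$ it follows that
\begin{equation}\label{apriori}
S(R)\lesssim R^{\frac{n\kappa}2}.
\end{equation}

\begin{lemma}\label{cylinder}
The estimate \eqref{defS} holds for all $F$ supported in $\R\times Q$, with no restriction on $z_0$, if $S(R)$ is replaced by $C(1+S(R))$.
\end{lemma}

\begin{proof}
In the space frame there is nothing to prove. We work in the time frame and assume, after a translation, that $0\in Q$.

\medskip
\noindent$\bullet$ Case 1: $R\leq4$.
\medskip

We expand $e^{i\rho x\cdot\omega}$ in powers of $x$, and use the Hausdorff--Young inequality in $t$ and H\"older's inequality in $\tau$. This gives $\|\E h\|_{L^{1/\beta}_tL^\infty_x(Q)}\lesssim|\Sigma|^{\frac12-\beta}\|h\|_{L^2}$. By \eqref{measure} and \eqref{range}, $|\Sigma|^{\frac12-\beta}\lesssim\lambda^{-\kappa/2}$. H\"older's inequality in $x$ provides the factor $R^{n/r}$, which suffices because $\frac nr\geq\beta-\frac{n\kappa}2$.

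\medskip
\noindent$\bullet$ Case 2: $R>4$.
\medskip

Partition $\R$ into intervals $I$ of length $1/R$. For $\theta\in\{1,\frac12,\frac14,\dots\}$ let $\Omega_\theta$ be the union of those $I$ for which $\frac\theta2<R|\Sigma\cap I|\leq\theta$. Set
\[
\tilde\rho(\tau)=\frac R2\int_{-1/R}^{1/R}\rho(\tau+s)\,ds .
\]
Then $|\tilde\rho-\rho|\leq1/R$, and $\tilde\rho'$ is Lipschitz and monotone with values in $[\frac12,1]$. For $\tau\in I\subset\Omega_\theta$ we have $\frac12\leq\tilde\rho(\tau)\leq4$ and
\[
|\tilde\rho''(\tau)|=\tfrac R2\big|\sigma(\tau+\tfrac1R)-\sigma(\tau-\tfrac1R)\big|\geq\tfrac R2\lambda|\Sigma\cap I|\geq\tfrac14\lambda\theta .
\]
Let $\E_\theta$ be defined like $\E$, with $\tilde\rho$ and $\Omega_\theta$ in place of $\rho$ and $\Sigma$. We split $\Omega_\theta$ according to whether $\tilde\rho$ lies in $[\frac12,1)$, $[1,2]$ or $(2,4]$. After a dilation of space-time by a factor $2$, $1$ or $\frac12$, each part comes from a profile with parameter $\lambda\theta/8$. A dilated cube is covered by $O(1)$ cubes of side $R$. Hence, for $G$ supported in $[0,R]\times Q$,
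\begin{equation}\label{thick}
\|\E_\theta^*G\|_{L^2}\lesssim S(R)R^{\beta-\frac{n\kappa}2}(\lambda\theta)^{-\frac\kappa2}\|G\|_{\beta,\kappa}.
\end{equation}

Write $F(t,x)=\sum_{j\in\Z}F_j(t-jR,x)$ with $F_j$ supported in $[0,R)\times Q$. For $\alpha\in\mathbb N^{1+n}$ let $F_j^\alpha=(t/R,x/R)^\alpha F_j$, so that $|F^\alpha_j|\leq|F_j|$. Let $I\subset\Omega_\theta$, $\tau\in\Sigma\cap I$ and $\tau'\in I$. Then $R|\tau-\tau'|\leq1$ and $R|\rho(\tau)-\tilde\rho(\tau')|\leq2$. Expanding the exponential of the difference of the phases in powers of $(t,x)$, we find
\[
\E^*F(\tau,\omega)=\sum_\alpha b_\alpha(\tau,\tau',\omega)\sum_je^{-ijR\tau}\,\E_\theta^*F_j^\alpha(\tau',\omega),\qquad|b_\alpha|\leq\frac{2^{|\alpha|}}{\alpha!}.
\]
Let $a=1/(1-\beta)$. By H\"older's inequality and the Hausdorff--Young inequality for Fourier series,
\[
\Big\|\sum_jd_je^{-ijR\tau}\Big\|_{L^2(\Sigma\cap I)}\lesssim\theta^{\frac12-\beta}R^{-\frac12}\|d\|_{\ell^a}.
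\]
We apply this for fixed $(\tau',\omega)$. We then take the quadratic mean over $\tau'\in I$, the $L^2$ norm in $\omega$, and the $\ell^2$ norm over $I\subset\Omega_\theta$. Since $a\leq2$, Minkowski's inequality and \eqref{thick} give
\begin{align*}
\|\one_{\Omega_\theta}\E^*F\|_{L^2}&\lesssim\theta^{\frac12-\beta}\sum_\alpha\frac{2^{|\alpha|}}{\alpha!}\Big(\sum_j\|\E_\theta^*F_j^\alpha\|_{L^2}^a\Big)^{\frac1a}\\
&\lesssim\theta^{\frac{1-\kappa}2-\beta}\,S(R)R^{\beta-\frac{n\kappa}2}\lambda^{-\frac\kappa2}\|F\|_{\beta,\kappa}.
\end{align*}
The sum over $\theta$ converges by \eqref{range}.
\end{proof}

\begin{lemma}\label{local}
Assume that $(S_{\kappa_0})$ holds for some $\kappa_0\in[0,\frac1{n+1})$, and that $\kappa<\frac{1+\kappa_0}4$. Then, for any $R\in2^\Z$, any cube $Q$ of side $R$ and any $F$ supported in $\R\times Q$,
\[
\|\E^*F\|_{L^2}\lesssim R^{\beta-\frac{n\kappa}2}\lambda^{-\frac\kappa2}\|F\|_{\beta,\kappa}.
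\]
\end{lemma}

\begin{proof}
By Lemma \ref{cylinder} it is enough to bound $S$ on $2^\Z$. Let $F$ be as in the definition of $S(R)$. We apply \eqref{whitney} to $B(F,F)$ with $R_*=R/M$, where $M$ is a large power of $2$. By Lemma \ref{cylinder} and \eqref{cubes}, the first sum is at most
\[
C\big(1+S(R/M)\big)^2(R/M)^{2\beta-n\kappa}\lambda^{-\kappa}\|F\|_{\beta,\kappa}^2 .
\]
For the second sum we use Lemma \ref{far}, \eqref{cubes}, and H\"older's inequality $\|F\|_{\beta_1,\kappa}\leq R^{\beta-\beta_1}\|F\|_{\beta,\kappa}$. As $2\beta_1<n\kappa$, the sum over the scales converges and is at most
\[
CM^{n\kappa-2\beta_1}R^{2\beta-n\kappa}\lambda^{-\kappa}\|F\|^2_{\beta,\kappa}.
\]
Therefore
\[
S(R)^2\leq CM^{n\kappa-2\beta}\big(1+S(R/M)\big)^2+CM^{n\kappa-2\beta_1},
\]
with $C$ independent of $M$ and $R$. Since $2\beta>n\kappa$, we can fix $M$ so that $S(R)\leq\frac12S(R/M)+C'$. By \eqref{apriori}, $S$ is bounded on $(0,1]$, and the result follows by iteration.
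\end{proof}

\subsection{Summation}\label{summation}

\begin{proof}[Proof of Proposition \ref{model}]
Fix a frame. We show that $(S_{\kappa_0})$ implies $(S_\kappa)$ whenever $0\leq\kappa_0<\frac1{n+1}$ and $0<\kappa<\min(\frac{1+\kappa_0}4,\frac1{n+1})$. This is enough, because $(S_0)$ holds and the iterates of $\kappa_0\mapsto\frac{1+\kappa_0}4$ starting from $0$ increase to $\frac13\geq\frac1{n+1}$.

Decompose the function $z_0\mapsto\|F(z_0,\cdot)\|_{L^{r'}}$ into atoms in $L^{q'}$. This gives $F=\sum_jF_j$ with
\[
\|F_j\|_{\beta,\kappa}\lesssim c_j2^{j(\frac{n\kappa}2-\beta)}\quad\text{for all }\beta\in[0,\tfrac12],\qquad\|c\|_{\ell^2}\leq\|c\|_{\ell^{q'}}\lesssim\|F\|_{\frac{n\kappa}2,\kappa}.
\]
Let $j\geq j'$. We apply \eqref{whitney} to $B(F_j,F_{j'})$ with $R_*$ comparable to $2^{(2j+j')/3}$. Choose $\eta>0$ so that $\beta=\frac{n\kappa}2+4\eta$ satisfies \eqref{range}. In the first sum we use Lemma \ref{local}, with this $\beta$ for $F_j$ and with $\beta=\frac{n\kappa}2+\eta$ for $F_{j'}$. In the second sum we use Lemma \ref{far}. With $\eta_1=\frac{n\kappa}2-\beta_1>0$ and \eqref{cubes}, we obtain
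\begin{align*}
|B(F_j,F_{j'})|&\lesssim\lambda^{-\kappa}c_jc_{j'}\Big[(2^{-j}R_*)^{4\eta}(2^{-j'}R_*)^\eta+\sum_{R\geq R_*}(2^{j+j'}R^{-2})^{\eta_1}\Big]\\
&\lesssim\lambda^{-\kappa}c_jc_{j'}\Big[2^{-\frac{2\eta}3(j-j')}+2^{-\frac{\eta_1}3(j-j')}\Big].
\end{align*}
Summing over $j$ and $j'$ gives $(S_\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $g$ by $\delta^{-1}g(\delta\,\cdot)$, we may take $\delta=1$. The weight vanishes where $g'=0$, and the remaining set is a union of at most $2N$ intervals on which $g'$ is monotone and has a constant sign. At the cost of a factor $\sqrt{2N}$, we assume that $\widehat f$ is supported in $\{|\xi|\in J\}$ for one such interval $J$. Reversing time if necessary, we assume that $g'>0$ on $J$ and that the sign in \eqref{eq} is $+$.

As $q\geq2$ and $2\leq r<\infty$, the Littlewood--Paley inequality and Minkowski's inequality reduce matters to one dyadic annulus. The estimate is invariant under $g\mapsto g(2^l\,\cdot)$, so we may assume that $J\subset[1,2]$. After a finite decomposition and a rotation, we may also assume that $\xi_1\geq\frac34|\xi|$ on the support of $\widehat f$.

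For $\alpha=(j,k)\in\Z^2$ define
\[
E_\alpha=\{y\in J:2^j\leq g'(y)<2^{j+1},\ 2^k\leq|g''(y)|<2^{k+1}\},\qquad e_\alpha=k+(n-1)j,\qquad s_\alpha=k-3j,
\]
and let $f_\alpha=\one_{E_\alpha}(|D|)f$ and $u_\alpha=U_1(t)f_\alpha$. For $|\xi|\in E_\alpha$, $W_1(\xi)$ is comparable to $2^{e_\alpha}$. Denote by $X_\kappa$ and $Y_\kappa$ the admissible space $L^q_{z_0}L^r_{z'}$ in the time frame and in the space frame. Absorbing a bounded multiplier in $f$, we have to prove that
\begin{equation}\label{goal}
\Big\|\sum_\alpha2^{\frac{\kappa e_\alpha}2}u_\alpha\Big\|_{X_\kappa}\lesssim\|f\|_{L^2}.
\end{equation}

Let $\rho$ be the inverse of $2^{-j}g$ on the interval $\{y\in J:2^j\leq g'(y)<2^{j+1}\}$, extended affinely to a $\mathcal C^1$ function on $\R$. Since $|\rho''|=2^{-j}|g''(\rho)|(\rho')^3$, the triple $(\rho,2^{-j}g(E_\alpha),2^{k-j-3})$ is a profile. In polar coordinates $u_\alpha(t,x)=\E h(2^jt,x)$ with $\|h\|_{L^2}\lesssim\|f_\alpha\|_{L^2}$. Proposition \ref{model} therefore gives, for all $0\leq\kappa<\frac1{n+1}$,
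\begin{equation}\label{pieces}
\|u_\alpha\|_{X_\kappa}\lesssim2^{-\frac{\kappa e_\alpha}2}\|f_\alpha\|_{L^2},\qquad\|u_\alpha\|_{Y_\kappa}\lesssim2^{-\frac j2-\frac{\kappa s_\alpha}2}\|f_\alpha\|_{L^2}.
\end{equation}
At $\kappa_*=\frac1{n+2}$ we have $q=r$, so $X_{\kappa_*}=Y_{\kappa_*}$ and the two bounds coincide. Let $v_{\alpha\alpha'}=|u_\alpha u_{\alpha'}|^{1/2}$ and let $\eta>0$ be small. By H\"older's inequality,
\[
\|v_{\alpha\alpha'}\|_{X_{\kappa_*}}^2\leq\min_\pm\,\min\Big(\|u_\alpha\|_{X_{\kappa_*\pm\eta}}\|u_{\alpha'}\|_{X_{\kappa_*\mp\eta}},\ \|u_\alpha\|_{Y_{\kappa_*\pm\eta}}\|u_{\alpha'}\|_{Y_{\kappa_*\mp\eta}}\Big).
\]
By \eqref{pieces}, the first frame gains a factor $2^{-\eta|e_\alpha-e_{\alpha'}|/2}$ and the second gains $2^{-\eta|s_\alpha-s_{\alpha'}|/2}$. The linear map $\alpha\mapsto(e_\alpha,s_\alpha)$ is injective. So, for $\kappa=\kappa_*$ and some $c>0$,
\begin{equation}\label{decay}
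\|v_{\alpha\alpha'}\|^2_{X_\kappa}\lesssim2^{-c|\alpha-\alpha'|}\,2^{-\frac{\kappa(e_\alpha+e_{\alpha'})}2}\|f_\alpha\|_{L^2}\|f_{\alpha'}\|_{L^2}.
\end{equation}
By the first bound in \eqref{pieces}, \eqref{decay} holds with $c=0$ for all $\kappa\in[0,\frac1{n+1})$. By H\"older's inequality it then holds with some $c=c(n,\kappa)>0$ for all $\kappa\in(0,\frac1{n+1})$. Finally, the triangle inequality in $L^{q/2}_tL^{r/2}_x$ gives
\[
\Big\|\sum_\alpha2^{\frac{\kappa e_\alpha}2}u_\alpha\Big\|^2_{X_\kappa}\leq\sum_{\alpha,\alpha'}2^{\frac{\kappa(e_\alpha+e_{\alpha'})}2}\|v_{\alpha\alpha'}\|_{X_\kappa}^2\lesssim\sum_\alpha\|f_\alpha\|_{L^2}^2,
\]
which is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tame}]
We make the same reductions and also assume that $|g''|$ is monotone on $J$. Then $E_\alpha$ is an interval, and it is empty unless $2^k\leq2^{j+1}\Lambda$. Consider the kernel of $\one_{E_\alpha}(|D|)U_1(t)$, written in polar coordinates using \eqref{bessel}.

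If $|x|\geq2^{j-1}|t|$, van der Corput's lemma of order two bounds the kernel by $C(2^k|t||x|)^{-1/2}$. Otherwise the lemma of order one bounds it by $C(2^j|t|)^{-1}$. In both cases it is $O_\Lambda(2^{-e_\alpha/2}|t|^{-1})$. By the usual $TT^*$ argument \cite{KT98}, the first bound in \eqref{pieces} holds for all $\kappa<\frac12$. Interpolating with the case $\kappa=\kappa_*$ gives \eqref{decay} for $0<\kappa<\frac12$, and \eqref{goal} follows as before.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{sharp}]
We may take $\delta=1$ and the sign $+$.

(1) This is Knapp's example. Let $\xi_0\neq0$ be a Lebesgue point of $|w|$, and let $\mu_1,\dots,\mu_n$ be the eigenvalues of the Hessian of $g(|\xi|)$ at $\xi_0$. For $\eta,\eps>0$, let $\mathcal B$ be the box centered at $\xi_0$ with sides $\eps(|\mu_i|+\eta)^{-1/2}$ along the eigenvectors. For $\eps$ small, $g(|\xi|)$ differs on $\mathcal B$ from its tangent at $\xi_0$ by at most $n\eps^2$. Choose $|\widehat f|=\one_{\mathcal B}$ with $w\widehat f\geq0$. For each $|t|\leq c\eps^{-2}$ we have $|w(D)U_1(t)f|\gtrsim\int_{\mathcal B}|w|$ on a set of measure $\gtrsim|\mathcal B|^{-1}$. Hence
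\[
\frac1{|\mathcal B|}\int_{\mathcal B}|w|\lesssim M\eps^{\frac2q}|\mathcal B|^{-\kappa}=M\prod_i(|\mu_i|+\eta)^{\frac\kappa2}.
\]
Let $\eps\to0$ and then $\eta\to0$.

(2) For $K\geq1$ let $g$ be smooth, increasing and convex, with $g(y)=-\log(2-y)$ on $[1,2-e^{-K}]$. On this interval $\tau=g(y)$ ranges over $[0,K]$, $g'=e^\tau$, and $W_1$ is comparable to $e^{(n+1)\tau}$. Let $\widehat f(\xi)=e^{g(|\xi|)/2}$ for $1\leq|\xi|\leq2-e^{-K}$, and $\widehat f=0$ elsewhere. Then $\|f\|_{L^2}\lesssim K^{1/2}$. For $|t|\leq\frac1{2K}$ and $|x|\leq\frac14$, the phase $x\cdot\xi+tg(|\xi|)$ is at most $1$ in absolute value on the support of $\widehat f$. Therefore
\[
\frac{\|W_1(D)^{\frac\kappa2}U_1(t)f\|_{L^q_tL^r_x}}{\|f\|_{L^2}}\gtrsim K^{-\frac12-\frac1q}\int_0^Ke^{\frac{(n+1)\kappa-1}2\tau}d\tau .
\]
If $\kappa>\frac1{n+1}$, the right side grows exponentially in $K$. If $\kappa=\frac1{n+1}$, it equals $K^{\frac12-\frac1q}$, and $q>2$.

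(3) We use a lattice example, of a kind familiar from weighted restriction theory \cite{BBCRV07}. Let $K$ be a large integer. For $K\leq k<2K$ put
\[
\xi_k=\frac kK+\frac{k^2}{K^3},\qquad\tau_k=\frac{k^2}{K^2},\qquad I_k=[\xi_k-K^{-3},\xi_k+K^{-3}].
\]
The points $(\xi_k,\tau_k)$ lie on the arc $s\mapsto(s+s^2/K,s^2)$, $1\leq s\leq2$. This arc is the graph of a function $g_0$ with $1\leq g_0''\leq3$ and $0\leq g_0'\leq4$. On $I_k$ define
\[
g(y)=\tau_k+g_0'(\xi_k)(y-\xi_k)+\tfrac1{10}K^2(y-\xi_k)^2 .
\]
There $|g'-g_0'(\xi_k)|\leq\frac1{5K}$. On the other hand, the chord that joins the arcs over $I_k$ and $I_{k+1}$ has its slope between $g_0'(\xi_k)$ and $g_0'(\xi_{k+1})$, at distance at least $\frac1{2K}-O(K^{-2})$ from both. So $g$ extends to a smooth convex function.

Let $\widehat f$ be the indicator function of $\bigcup I_k$, so that $\|f\|_{L^2}\lesssim K^{-1}$. Let $c>0$ be small, and consider the points
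\[
(t,x)=2\pi(K^2l-j,\,Kj),\qquad0\leq j<cK^2,\quad0\leq l<cK,\quad j,l\in\Z .
\]
At these points $x\xi_k+t\tau_k\in2\pi\Z$ for all $k$. Within distance $c$ of them, $x\xi+tg(\xi)$ is thus within $O(c)$ of $2\pi\Z$ on the support of $\widehat f$. As $\frac\kappa2=\frac1q$ and $g''=K^2/5$ on $I_k$, we get $|W_1(D)^{\kappa/2}U_1(t)f|\gtrsim K^{\frac2q-2}$ there. There are $\gtrsim K^3$ such points, and their times are distinct multiples of $2\pi$. So the constant in \eqref{mainest} is $\gtrsim K^{\frac5q-1}$. This is unbounded when $q<5$, that is, when $r>10$.
\end{proof}

\section{Examples}\label{examples}

\subsection{Hypersurfaces of revolution}

The affine surface measure on the graph of $g(|\xi|)$ is $W_1^{1/(n+2)}d\xi$. Since $\frac{2(n+2)}n<\frac{2(n+1)}{n-1}$, the pair $q=r$ is allowed in Theorem \ref{main}. By duality we obtain the following.

\begin{corollary}\label{restriction}
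Let $n\geq2$. There exists $C_n$ such that, for any $g$ satisfying {\rm (H0)} and {\rm (H1)} and any Schwartz function $F$ on $\R^{1+n}$,
\[
\int_{\R^n}\big|\widehat F(g(|\xi|),\xi)\big|^2\,W_1(\xi)^{\frac1{n+2}}\,d\xi\leq C_nN\,\|F\|^2_{L^{\frac{2(n+2)}{n+4}}(\R^{1+n})} .
\]
In particular, for convex $g$ the constant depends only on the dimension.
\end{corollary}

\subsection{Water wave equations}

With shallowness parameter $\mu>0$ and rescaled surface tension $\mathsf b\geq0$, the linearized water wave equations lead to \eqref{eq} with $n=2$, $\delta=\sqrt\mu$ and
\[
g(y)=\sqrt{(1+\mathsf by^2)\,y\tanh y}\,.
\]
With $G=g^2$, the sign of $g''$ is that of $(2GG''-G'^2)\cosh^4y$. This function has the form $\sum_{|i|\leq2}p_i(y)e^{2iy}$, where the $p_i$ are polynomials of degree at most $6$. It is not identically zero, so it has at most $34$ real zeros by Rolle's theorem. Thus (H1) holds with $N=35$. For $\frac1q+\frac1r=\frac12$ and $2<r<6$, Theorem \ref{main} gives
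\[
\Big\|\Big|\frac{g'(y)g''(y)}y\Big|^{\frac1{2q}}_{y=\sqrt\mu|D|}\,U_{\sqrt\mu}(t)u_0\Big\|_{L^q_tL^r_x}\leq C_r\,\mu^{-\frac1{2q}}\|u_0\|_{L^2},
\]
with $C_r$ independent of $\mu$ and $\mathsf b$. For $0<\mathsf b<\frac13$ the function $g''$ changes sign, and it has a zero that tends to the origin as $\mathsf b\to\frac13$. The constant is not affected by this transition.

For $\mathsf b=0$, $|g'g''|/y$ is comparable to $(1+y)^{-3}$ and $y|g''|\lesssim g'$. The argument above also shows that $g'''$ has finitely many zeros. Proposition \ref{tame} then gives, for all $2<r<\infty$,
\[
\|U_{\sqrt\mu}(t)u_0\|_{L^q_tL^r_x}\lesssim\mu^{-\frac1{2q}}\big\|(1+\sqrt\mu|D|)^{\frac3{2q}}u_0\big\|_{L^2}.
\]
This is the estimate of \cite{Mel23} for these pairs, and Theorem \ref{sharp} shows that its symbol cannot be improved.

\subsection{abcd-Boussinesq systems}

Here $n=2$, $\delta=\sqrt\mu$, $a,c\leq0\leq b,d$, and
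\[
g(y)=y\sqrt{\frac{\mathsf U(y^2)}{\mathsf V(y^2)}},\qquad\mathsf U(z)=(1-az)(1-cz),\qquad\mathsf V(z)=(1+bz)(1+dz).
\]
Following \cite{Mel23}, we introduce the polynomials
\[
\mathsf P=\mathsf U\mathsf V+z(\mathsf U'\mathsf V-\mathsf U\mathsf V'),\qquad\mathsf R=2\mathsf P'\mathsf U\mathsf V-\mathsf P\mathsf U'\mathsf V-3\mathsf P\mathsf U\mathsf V'.
\]
With $z=y^2$ one has $g'=\mathsf P\,\mathsf U^{-1/2}\mathsf V^{-3/2}$ and $g''=y\,\mathsf R\,\mathsf U^{-3/2}\mathsf V^{-5/2}$. Since $\deg\mathsf R\leq6$, (H1) holds with $N=7$. For $\frac1q+\frac1r=\frac12$ and $2<r<6$, Theorem \ref{main} gives
\[
\Big\|\Big(\frac{|\mathsf P\mathsf R|}{\mathsf U^2\mathsf V^4}\Big)^{\frac1{2q}}(\mu|D|^2)\,U_{\sqrt\mu}(t)u_0\Big\|_{L^q_tL^r_x}\leq C_r\,\mu^{-\frac1{2q}}\|u_0\|_{L^2},
\]
with $C_r$ independent of $a,b,c,d$ and $\mu$. In \cite{Mel23} the admissible pairs depend on the positive roots of $\mathsf P$ and $\mathsf R$ and on their multiplicities, and the constants depend on $a,b,c,d$. Here a single estimate covers all cases, and its weight is optimal in each of them by Theorem \ref{sharp}.

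If $\mathsf P$ has no positive root, then
\[
\frac{yg''}{g'}=z\Big(\frac{2\mathsf P'}{\mathsf P}-\frac{\mathsf U'}{\mathsf U}-\frac{3\mathsf V'}{\mathsf V}\Big)
\]
is bounded, and $g''$ is piecewise monotone because it is algebraic. Proposition \ref{tame} then extends the estimate to all $2<r<\infty$, with a constant that may depend on $a,b,c,d$ but not on $\mu$.

\end{document}
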